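\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[Second order differentiability of convex functions]{On second order Fr\'echet differentiability\\ of convex functions}
\author{Claude}
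\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex function is twice Fr\'echet differentiable at a point if it has there a Taylor expansion of order two which is uniform in all directions. We characterize the Banach spaces, separable or not, in which every continuous convex function has a dense set of such points. They are the spaces of martingale type~2 which contain no ``$\ell_2^+$-tree''. For UMD spaces and for Banach lattices, this means that the space has type~2 and does not contain $\ell_2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be a continuous convex function on a nonempty open convex subset $C$ of a real Banach space $X$. We call $f$ {\em twice Fr\'echet differentiable} at $x\in C$ if there are $x^*\in X^*$ and a continuous quadratic form $q$ such that
\[
f(x+h)=f(x)+x^*(h)+\tfrac12q(h)+o(\|h\|^2)\qquad(h\to0).
\]
If the expansion is required only along each line through $x$, then $f$ is {\em twice G\^ateaux differentiable} at $x$. We say that $X$ has the {\em Alexandrov property} if every such $f$ is twice Fr\'echet differentiable on a dense subset of $C$.

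In 1939, A.~D.~Alexandrov \cite{A} proved that for $X=\R^n$ the expansion exists almost everywhere. In infinite dimensions no ``almost everywhere'' statement is to be expected (see \cite{BN}, \cite{MM}), and even density may fail. A convex function on a nonseparable Hilbert space can be nowhere twice G\^ateaux differentiable \cite{BN}, and a convex function on $\ell_2$ can be nowhere twice Fr\'echet differentiable \cite{DE}. The G\^ateaux problem in $\ell_2$ stayed open for decades (see \cite[Problem~IV.3]{DGZ}, \cite{BN}, \cite{MZ}). Very recently, Z.~Wang \cite{W} obtained the following two results.

\medskip\noindent
(I)\ \ {\em A separable Banach space has martingale type~2 if and only if every continuous convex function on an open convex subset of it is twice G\^ateaux differentiable on a dense set.}

\medskip\noindent
(II)\ \ {\em The spaces $\ell_p$, $2<p<\infty$, have the Alexandrov property.}

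\medskip

The proof of (II) uses the $C^2$ smoothness of the norm of $\ell_p$ and Pitt's theorem. Since $\ell_2$ has martingale type~2, the condition in (I) does not decide the Fr\'echet case. Thus the problem of describing the spaces with the Alexandrov property remained open. We solve it here.

The answer involves a game. In each round, the first player names a number $t_i>0$ and a closed subspace of finite codimension, and the second player picks in this subspace a vector $d_i$ with $\|d_i\|\le t_i$. A play is completed when $\sum t_i^2=1$. We say that $X$ {\em contains an $\ell_2^+$-tree} if the second player can keep $\|\sum d_i\|$ above a positive constant in all completed plays (Definition~\ref{D:tree}). Our main result is Theorem~\ref{T:main}:

\medskip\noindent
{\em A Banach space has the Alexandrov property if and only if it has martingale type~2 and contains no $\ell_2^+$-tree.}

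\medskip

Neither separability nor second order smoothness of a norm is assumed. It follows that the property passes to closed subspaces. In the usual classes of spaces the criterion becomes simpler (Theorem~\ref{T:linear}):

\medskip\noindent
{\em A UMD space, or a Banach lattice, has the Alexandrov property if and only if it has type~2 and contains no isomorphic copy of $\ell_2$.}

\medskip\noindent
So the property holds in all closed subspaces of $\ell_p(\Gamma)$ for $2<p<\infty$ and any set $\Gamma$, and also in the 2-convexified Tsirelson space (Example~\ref{E:ex}). We do not know whether trees can be replaced by copies of $\ell_2$ in every space of martingale type~2.

Two steps of our proof have counterparts in the paper of L.~Vesel\'y and L.~Zaj\'\i\v cek \cite{VZ} on compositions of d.c.\ mappings, where this problem is not considered. Their main counterexample combines two devices. The first is a bump which lives on a small cap cut from the graph of a suitably chosen squared norm \cite[Lemma~5.4]{VZ}; it builds on \cite{KM}. The second is their form of Hartman's construction (\cite{H}, \cite[Lemma~2.1]{VZ}), in which controls given on nested convex sets, separated by gaps, are merged by adding a multiple of a distance function. In this way infinitely many rescaled bumps stay under one control. We apply the merging step to majorants of $f$, along a shrinking sequence of balls. Our bumps, which resemble theirs, lower the second derivative of a majorant, and the merging preserves the bounds already obtained.

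Some other ideas are borrowed as well. The search for a point with an almost extremal derivative goes back to Preiss \cite{Pr}, and the proof of (I) in \cite{W} also minimizes second derivatives of majorants. Raising the bump to a high power is the barrier trick from E.~Hopf's maximum principle. Our trees are modelled on the $\ell_1^+$-trees of \cite{AJO} and on the games of \cite{MMT}. For the role of subspaces of finite codimension in Fr\'echet differentiability, see \cite{JLPS}.

\section{Preliminaries}

All Banach spaces are real and nontrivial. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere, $B(x,r)$ for an open ball, and $\cof(X)$ for the family of closed subspaces of finite codimension. For $\vf\colon X\to\R$, put
\[
\Delta\vf(z,h)=\vf(z+h)+\vf(z-h)-2\vf(z),\qquad
D^2\vf(z,h)=\limsup_{r\to0}\frac{\Delta\vf(z,rh)}{r^2}.
\]
Let $N=\|\cdot\|^2$. The norm is called {\em 2-smooth} if, for some $K\ge2$,
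\begin{equation}\label{smooth}
\Delta N(x,h)\le K\|h\|^2\qquad(x,h\in X).
\end{equation}
This is equivalent to having modulus of smoothness of power type~2, and it implies reflexivity. A space has an equivalent 2-smooth norm if and only if it has martingale type~2 \cite{Pi}.

The first two of the following facts are classical, (b) being Schwarz's theorem. The third is the variational principle of Borwein and Preiss \cite[Theorem~2.6]{BP}.

\begin{fact}\label{F}
Let $g$ be a continuous function on a Banach space $X$.
\begin{enumerate}
\item[(a)] If $g$ is convex and $\Delta g(x,h)\le M\|h\|^2$ for all $h$, then $g$ is Fr\'echet differentiable at $x$, and $0\le g(x+h)-g(x)-g'(x)h\le M\|h\|^2$. If this holds for all $x$, then $g'$ is Lipschitz.
\item[(b)] If $D^2g(z+sh,h)\le a$ for all $s$ in an interval, then the function $s\mapsto g(z+sh)-as^2/2$ is concave on that interval.
\item[(c)] Let $g$ be bounded below, $\ep,\lambda>0$, and $g(x)<\inf g+\ep$. Then there are $\tilde x\in X$, a convergent sequence $\{v_n\}$ and numbers $\mu_n\ge0$ with $\sum\mu_n=1$, such that $\|\tilde x-x\|<\lambda$, $g(\tilde x)<\inf g+\ep$, and $g+\ep\lambda^{-2}\sum\mu_n\|\cdot-v_n\|^2$ attains its minimum at $\tilde x$.
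\end{enumerate}
\end{fact}

In particular, \eqref{smooth} gives
\begin{equation}\label{orth}
\|x+d\|^2\le\|x\|^2+K\|d\|^2\qquad\text{whenever }d\in\ker N'(x).
\end{equation}

\begin{definition}\label{D:tree}
An {\em $\ell_2^+$-tree} in $X$ is a set $T\subset X\times[0,1]$ such that:
\begin{enumerate}
\item[(a)] $(0,0)\in T$;
\item[(b)] if $(x,s)\in T$, $0<t\le\sqrt{1-s}$ and $Y\in\cof(X)$, then $(x+d,s+t^2)\in T$ for some $d\in tB_Y$;
\item[(c)] $\inf\{\|x\|:(x,1)\in T\}>0$.
\end{enumerate}
\end{definition}

\begin{remark}\label{R:tree}
By rescaling, the existence of an $\ell_2^+$-tree is an isomorphic invariant. A tree in a closed subspace of $X$ is a tree in $X$. The set $\{(x,\|x\|^2):\|x\|\le1\}$ is a tree in $\ell_2$. Hence every space which contains $\ell_2$ contains an $\ell_2^+$-tree.
\end{remark}

\section{Majorants and their controls}\label{S:maj}

In Sections~\ref{S:maj}--\ref{S:pos}, the norm of $X$ satisfies \eqref{smooth}, and $f\colon X\to\R$ is a fixed convex 1-Lipschitz function.

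\begin{definition}
A {\em control} is a bounded function $\Omega\colon X\times B_X\to\R$ such that the functions $\Omega(\cdot,h)$ have a common Lipschitz constant. The least such constant is denoted by $\Lip\Omega$. We write ``$D^2\vf\le\Omega$ on $U$'' if the inequality holds on $U\times B_X$. When no set is mentioned, $U=X$.

A {\em contact pair} is a pair $(\vf,x)$, where $\vf\colon X\to\R$ is continuous, $\vf\ge f$, $\vf(x)=f(x)$, and $D^2\vf\le M$ for some constant $M$. By $\cP(\Omega,W)$ we denote the set of contact pairs $(\vf,x)$ with $D^2\vf\le\Omega$ and $x\in W$.
\end{definition}

\begin{observation}\label{O}
Let $(\vf,x)$ be a contact pair, $\Omega$ a control, and $D^2\vf\le\Omega\le M$. Then:
\begin{enumerate}
\item[(a)] $0\le\Delta f(x,h)\le\Delta\vf(x,h)\le M\|h\|^2$ for all $h\in X$;
\item[(b)] $\Delta\vf(z+y,rh)\le r^2\bigl(\Omega(z,h)+(\|y\|+|r|)\Lip\Omega\bigr)$ for all $z,y\in X$, $h\in B_X$ and $r\in\R$;
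\item[(c)] $\sqrt{\vf-f}$ is $\sqrt M$-Lipschitz. In particular, $\vf$ is Lipschitz on bounded sets and grows at most quadratically.
\end{enumerate}
\end{observation}

\begin{proof}
Parts (a) and (b) follow from the definitions and Fact~\ref{F}(b). Let $u=\vf-f$, $z\in X$ and $h\in S_X$. Since $s\mapsto u(z+sh)-Ms^2/2$ is concave, there is $p\in\R$ with $0\le u(z+sh)\le u(z)+ps+Ms^2/2$ for all $s$. Hence $p^2\le2Mu(z)$, and $u(z+sh)\le\bigl(\sqrt{u(z)}+\sqrt{M/2}\,|s|\bigr)^2$.
\end{proof}

The next lemma is the step of Hartman's construction (cf.\ \cite[Lemma~2.1]{VZ}), written for our controls.

\begin{lemma}\label{L:glue}
Let $\Omega_1,\Omega_2$ be controls. If $D^2\vf\le\Omega_1$ on $X$ and $D^2\vf\le\Omega_2$ near $x$, then there is a control $\Omega$ such that $D^2\vf\le\Omega\le\Omega_1$ on $X$ and $\Omega\le\Omega_2$ near $x$.
\end{lemma}

\begin{proof}
Let $D^2\vf\le\Omega_2$ on $B(x,2\rho)$, and let $m=\sup|\Omega_1-\Omega_2|$. Put
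\[
\Omega(z,h)=\min\Bigl\{\Omega_1(z,h),\ \Omega_2(z,h)+\frac m\rho\dist\bigl(z,B(x,\rho)\bigr)\Bigr\},
\]
and note that $\Omega=\Omega_1$ outside $B(x,2\rho)$.
\end{proof}

\begin{lemma}\label{L:var}
Let $\psi$ be continuous, with $D^2\psi$ bounded above on $X\times B_X$. Suppose that $\psi-f\ge\alpha_0$ on $X$ and $(\psi-f)(x)<\alpha_1$. Then, for each $\gamma>0$, there is a contact pair $(\psi+p,\tilde x)$ such that
\[
D^2p\le\gamma,\qquad(\psi-f)(\tilde x)<\alpha_1,\qquad\|\tilde x-x\|^2\le K(\alpha_1-\alpha_0)/\gamma.
\]
\end{lemma}

\begin{proof}
Apply Fact~\ref{F}(c) to $g=\psi-f$, with $\ep=\alpha_1-\inf g$ and $\lambda^2=K\ep/\gamma$. Let $p$ be the resulting perturbation plus a suitable constant.
\end{proof}

We shall lower the second derivative of a majorant in a direction $e$ in two ways. The first applies when there is a gap between $\vf$ and $f$ along $e$. It is essential that the gain is bounded below independently of the scale $t$, and that it greatly exceeds the loss in other directions near the new contact point.

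\begin{lemma}\label{L:cap}
Given $e\in S_X$ and $M,\eta,\Lambda,\theta>0$, there is $c>0$ with the following property. Let $(\vf,x)$ be a contact pair with $D^2\vf\le M$, let $t\ne0$ satisfy $(\vf-f)(x+te)\ge\eta t^2$, and let $\gamma>0$. Then there are a contact pair $(\vf+v,\tilde x)$ with $\|\tilde x-x\|<3|t|$, and a number $\kappa\ge c$, such that:
\begin{enumerate}
\item[(a)] $D^2v\le\theta/2+\gamma$ on $X$, and $D^2v\le\gamma$ outside $B(x,3|t|)$;
\item[(b)] $D^2v\le\kappa/\Lambda+\gamma$ and $D^2v(\cdot,e)\le-2\kappa+\gamma$ near $\tilde x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=\min\{1,\frac12\sqrt{\eta/M}\}$. Choose $e^*\in S_{X^*}$ with $e^*(e)=1$, and set $Py=y-e^*(y)e$ and
\[
g(y)=2-(e^*(y)-1)^2-8r^{-2}\|Py\|^2.
\]
Then $g(0)=1$, $g\le2$, and $\Delta(-g)(y,h)\le A\|h\|^2$, where $A=2+32Kr^{-2}$. On the cap $\{g\ge0\}$ we have $\|Py\|\le r/2$ and $\|y\|\le\frac32+\sqrt2<3$. Fix an integer $n\ge3$ with $(n-1)r^2\ge4+7A\Lambda$, and let $\beta=(g_+)^n$, where $g_+=\max\{g,0\}$. Since $s\mapsto(s_+)^n$ is convex and nondecreasing,
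\begin{equation}\label{loss}
D^2(-\beta)(y,h)\le nA\,g_+(y)^{n-1}\le2nA\,g_+(y)^{n-2}\qquad(h\in B_X).
\end{equation}
If $g(y)>0$ and $\|y-e\|>r$, then $|e^*(y)-1|>r/2$, and therefore
\begin{equation}\label{gain}
\begin{split}
D^2(-\beta)(y,e)&=-ng(y)^{n-2}\bigl(4(n-1)(e^*(y)-1)^2-2g(y)\bigr)\\
&\le-7nA\Lambda\,g(y)^{n-2}.
\end{split}
\end{equation}
Put $\delta=2^{-n}\min\{\eta/4,\theta/(nA)\}$ and $c=\delta nA\Lambda$.

Now let $(\vf,x)$, $t$ and $\gamma$ be given. By Observation~\ref{O}(c),
\begin{equation}\label{gap}
(\vf-f)(x+ty)\ge\eta t^2/4\qquad\text{whenever }\|y-e\|\le r.
\end{equation}
Let $\psi(z)=\vf(z)-\delta t^2\beta\bigl((z-x)/t\bigr)$. Then $\psi-f$ is bounded below and equals $-\delta t^2$ at $x$. Lemma~\ref{L:var}, with $\alpha_1=-\delta t^2/2$, gives a contact pair $(\psi+p,\tilde x)$. Put $v=\psi+p-\vf$. Part (a) follows from \eqref{loss}.

Write $\tilde x=x+t\tilde y$. We have
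\[
(\vf-f)(\tilde x)+\delta t^2/2<\delta t^2\beta(\tilde y)\le\eta t^2/4.
\]
So $\|\tilde y-e\|>r$ by \eqref{gap}, and $\beta(\tilde y)>1/2$. The latter implies $\|\tilde y\|<3$ and $g(\tilde y)^{n-2}>1/2$. Hence $\kappa:=3c\,g(\tilde y)^{n-2}\ge c$. For $y$ near $\tilde y$, the inequality \eqref{gain} holds and $\frac67\le\bigl(g(y)/g(\tilde y)\bigr)^{n-2}\le\frac32$. Thus \eqref{loss} and \eqref{gain} give (b).
\end{proof}

The second way applies when the second derivative of $\vf$ along $e$ is small on average. For $e\in S_X$ and $t>0$, put
\[
R_t\vf(z)=\frac12\int_{\R}\exp(-|s|)\,\vf(z+ste)\,ds.
\]

\begin{lemma}\label{L:avg}
Let $(\vf,x)$ be a contact pair with $D^2\vf\le\Omega$. Suppose that $R_t\vf(x)-\vf(x)<at^2$, and let $\gamma>0$. Then there is a contact pair $(\tilde\vf,\tilde x)$ such that $\|\tilde x-x\|^2\le Kat^2/\gamma$, $D^2\tilde\vf\le\Omega+t\Lip\Omega+\gamma$, and $D^2\tilde\vf(\cdot,e)\le a+\gamma$ near $\tilde x$.
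\end{lemma}

\begin{proof}
By Observation~\ref{O}, the function $\psi=R_t\vf$ is continuous, and $D^2\psi\le\Omega+t\Lip\Omega$. Convexity of $f$ gives $\psi\ge R_tf\ge f$. Apply Lemma~\ref{L:var} with $\alpha_0=0$ and $\alpha_1=at^2$, and put $\tilde\vf=\psi+p$. Direct differentiation shows that $\psi$ is $C^2$ on lines parallel to $e$, with
\[
D^2\psi(z,e)=t^{-2}(\psi-\vf)(z)\le t^{-2}(\psi-f)(z).
\]
The right-hand side is continuous, and it is less than $a$ at $\tilde x$.
\end{proof}

\section{The second derivative in one direction}

\begin{definition}
A {\em frame} is a triple $(\Omega,\theta,W)$, where $\Omega$ is a control, $\theta>0$, $W$ is an open ball, and $\cP(\Omega,W)\ne\emptyset$. Its {\em members} are the pairs in $\cP(\Omega+\theta,W)$. A frame $(\Omega',\theta',W')$ is a {\em refinement} of it if $\Omega'+\theta'\le\Omega+\theta$ and $W'\subset W$.
\end{definition}

Every member of a refinement is a member of the original frame. So a property shared by all members survives further refinements.

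\begin{proposition}\label{P:dir}
Given a frame, $e\in S_X$ and $\eta>0$, there are numbers $a\ge0$, $t_0>0$ and a refinement, all of whose members $(\vf,x)$ satisfy:
\begin{enumerate}
\item[(a)] $D^2\vf(z,e)\le a+\eta$ whenever $\|z-x\|\le2t_0$;
\item[(b)] $\Delta f(x,te)\ge(a-3\eta)t^2$ whenever $|t|\le t_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\Omega,\theta,W)$ be the frame. Put $M=\sup\Omega+\theta$ and $\Lambda=4(M+1)/\theta$. Take $c$ from Lemma~\ref{L:cap}, and let $\tau=\min\{1,c/2,\eta/12\}$.

Call $(\vf,x,a,b)$ a {\em competitor} if $b\ge0$, $(\vf,x)\in\cP(\Omega+\vartheta,W)$ for some $\vartheta<\theta$, and
\[
D^2\vf(\cdot,e)\le a\quad\text{and}\quad D^2\vf\le\Omega+b\quad\text{near }x.
\]
Its {\em cost} is $a+\Lambda b$. We always have $a\ge0$, by Observation~\ref{O}(a), and there is a competitor with $a=M$, $b=0$. So the infimum $m$ of the costs lies in $[0,M]$. Fix a competitor $(\vf_1,x_1,a,b)$ of cost less than $m+\tau$, together with its $\vartheta$. Then $b<\theta/4$.

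Apply Lemma~\ref{L:glue} with $\Omega_1=\Omega+\vartheta$, and with $\Omega_2$ equal to $\min\{\Omega+b,a\}$ for $h=e$ and to $\Omega+b$ otherwise. We get a control $\Omega'$ and a ball $U=B(x_1,2\rho)\subset W$ such that
\[
D^2\vf_1\le\Omega'\le\Omega+\vartheta\ \text{ on }X,\qquad
\Omega'\le\Omega+b\ \text{ and }\ \Omega'(\cdot,e)\le a\ \text{ on }U.
\]
Choose $\gamma\in(0,\eta)$ with $\vartheta+3\gamma<\theta$, $2\gamma<\theta/4$ and $3(1+\Lambda)\gamma<\tau$. Our refinement is $(\Omega',\gamma,B(x_1,\rho))$. Since $\exp(-1)>1/3$, there is $S>3$ with
\begin{equation}\label{S}
\frac\eta2\int_1^S\exp(-s)\,ds-\frac M2\int_S^\infty s^2\exp(-s)\,ds>\frac\eta6.
\end{equation}
Take $t_0>0$ so small that $St_0<\rho$, $K(a+\gamma)t_0^2<\gamma\rho^2$ and $t_0\Lip\Omega'\le\gamma$.

Let $(\vf,x)$ be a member of the refinement. Then $D^2\vf\le M$ and $B(x,\rho)\subset U$, so (a) holds. Part (b) will follow once we show that, for $0<|t|\le t_0$,
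\begin{equation}\label{two}
(\vf-f)(x+te)<\eta t^2\qquad\text{and}\qquad\Delta\vf(x,te)\ge(a-\eta)t^2.
\end{equation}

Suppose that the first inequality fails. Take $(\vf+v,\tilde x)$ and $\kappa$ from Lemma~\ref{L:cap}; then $\tilde x\in U$. We have $D^2(\vf+v)\le\Omega+\vartheta+2\gamma$ outside $U$, and $D^2(\vf+v)\le\Omega+b+\theta/2+2\gamma$ on $U$. Both added constants are less than $\theta$. Hence
\[
(\vf+v,\ \tilde x,\ a+2\gamma-2\kappa,\ b+2\gamma+\kappa/\Lambda)
\]
is a competitor. Its cost is less than $m+2\tau-\kappa\le m$, a contradiction.

Suppose that the second inequality fails, say for $t>0$. The function
\[
w(s)=(a+\gamma)s^2t^2-\Delta\vf(x,ste)
\]
is even, it is convex on $[-S,S]$ by Fact~\ref{F}(b), and $w(0)=0$, $w(1)>\eta t^2$. Thus $w\ge0$ on $[0,1]$ and $w\ge\eta t^2$ on $[1,S]$. Also $w(s)\ge-Ms^2t^2$ for all $s$. By \eqref{S},
\[
R_t\vf(x)-\vf(x)=(a+\gamma)t^2-\frac12\int_0^\infty\exp(-s)\,w(s)\,ds<\Bigl(a+\gamma-\frac\eta6\Bigr)t^2.
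\]
Lemma~\ref{L:avg} gives a contact pair $(\tilde\vf,\tilde x)$ with $\tilde x\in U$ and $D^2\tilde\vf\le\Omega'+3\gamma$, for which $(\tilde\vf,\tilde x,a+2\gamma-\eta/6,b+3\gamma)$ is a competitor. Its cost is less than $m+2\tau-\eta/6\le m$. This contradiction proves \eqref{two}.
\end{proof}

\section{Differentiability in spaces without trees}\label{S:pos}

The absence of trees gives an estimate at one point and at one scale.

\begin{lemma}\label{L:notree}
Suppose that $X$ contains no $\ell_2^+$-tree. Let $G\colon X\to\R$ be 1-Lipschitz and $\ep,\rho>0$. Then there are $w\in\rho B_X$, $r\in(0,\rho]$ and $Y\in\cof(X)$ such that $G(w+h)\le G(w)+\ep r^2$ for all $h\in rB_Y$.
\end{lemma}

\begin{proof}
Assume that this is false. Put $\kappa=\rho/\sqrt K$ and
\[
T=\{(z,s)\in X\times[0,1]:\ \|z\|^2\le Ks,\ \ G(\kappa z)\ge G(0)+\ep\kappa^2s\}.
\]
Let $(z,s)\in T$, $0<t\le\sqrt{1-s}$ and $Y\in\cof(X)$. By our assumption, there is $d\in tB_Y\cap\ker N'(z)$ with $G(\kappa z+\kappa d)>G(\kappa z)+\ep\kappa^2t^2$. Then $(z+d,s+t^2)\in T$ by \eqref{orth}. Moreover, $(0,0)\in T$, and $\|z\|\ge\ep\kappa$ if $(z,1)\in T$. So $T$ is an $\ell_2^+$-tree.
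\end{proof}

By infimal convolution, one scale is enough to flatten a majorant at all small scales.

\begin{proposition}\label{P:flat}
Suppose that $X$ contains no $\ell_2^+$-tree. Given a frame and $\eta>0$, there are $Y\in\cof(X)$, $t_0>0$ and a refinement, all of whose members $(\vf,x)$ satisfy $\Delta f(x,h)\le\eta\|h\|^2$ for $h\in t_0B_Y$.
\end{proposition}

\begin{proof}
Let $(\Omega,\theta,W)$ be the frame, and let $(\vf_0,x_0)\in\cP(\Omega,W)$. Put $\gamma=\min\{\theta/4,\eta/3\}$, $\ep=\gamma/(8K)$, and
\[
\vf_1=\vf_0+\frac\gamma K\|\cdot-x_0\|^2,\qquad G(w)=\sup_{y\in X}\bigl(f(y+w)-\vf_1(y)\bigr).
\]
Then $D^2\vf_1\le\Omega+\gamma$, $G$ is 1-Lipschitz, and $G(0)=0$. Choose $\rho>0$ so small that $2\rho\Lip\Omega\le\gamma$ and
\begin{equation}\label{loc}
y+2\rho B_X\subset W\qquad\text{whenever}\qquad\frac\gamma K\|y-x_0\|^2\le3\rho+\ep\rho^2.
\end{equation}
Take $w,r,Y$ from Lemma~\ref{L:notree}, and define
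\[
\psi(z)=\inf_{h\in rB_Y}\bigl(G(w)+\vf_1(z-w-h)+8\ep\|h\|^2\bigr).
\]
By Observation~\ref{O}(b),(c), $\psi$ is continuous and $D^2\psi\le\Omega+2\gamma$. Since $f(z)-\vf_1(z-w-h)\le G(w+h)$, we have
\begin{equation}\label{low}
G(w)+\vf_1(z-w-h)\ge f(z)-\ep r^2\qquad(z\in X,\ h\in rB_Y).
\end{equation}
So $\psi-f\ge-\ep r^2$, while the choice $h=0$ shows that $\inf(\psi-f)\le0$. Lemma~\ref{L:var} gives a contact pair $(\psi+p,x_2)$ with $D^2p\le\gamma$, such that $x_2$ belongs to the open set $U=\{\psi-f<\ep r^2\}$.

Let $z\in U$. The infimum defining $\psi(z)$ may be restricted to those $h$ for which the bracket is less than $f(z)+\ep r^2$. For such $h$, the point $y=z-w-h$ satisfies $\vf_1(y)\le f(y)+3\rho+\ep\rho^2$. Hence $z\in W$ by \eqref{loc}. Moreover, $\|h\|<r/2$ by \eqref{low}. Consequently, for $k\in\frac r2B_Y$,
\[
\psi(z\pm k)\le G(w)+\vf_1(z-w-h)+8\ep\|h\pm k\|^2.
\]
Adding the two inequalities and taking the infimum over these $h$, we obtain $\Delta\psi(z,k)\le8\ep K\|k\|^2=\gamma\|k\|^2$.

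Thus $U\subset W$, $D^2(\psi+p)\le\Omega+3\gamma$, and $D^2(\psi+p)\le2\gamma$ on $U\times B_Y$. Lemma~\ref{L:glue} provides a control $\Omega'$ and a ball $B(x_2,2t_0)\subset U$ such that $D^2(\psi+p)\le\Omega'\le\Omega+3\gamma$ everywhere, and $\Omega'\le2\gamma$ on $B(x_2,2t_0)\times B_Y$. Then $(\Omega',\gamma,B(x_2,t_0))$ is a refinement. Its members satisfy $\Delta f(x,h)\le\Delta\vf(x,h)\le3\gamma\|h\|^2$ for $h\in t_0B_Y$.
\end{proof}

\begin{theorem}\label{T:pos}
If $X$ has a 2-smooth norm and contains no $\ell_2^+$-tree, then $X$ has the Alexandrov property.
\end{theorem}

\begin{proof}
A continuous convex function coincides, near any given point $x_0$, with a Lipschitz convex function on $X$ (see \cite[Fact~1.6]{VZ}). So it suffices to treat our function $f$ and to find a suitable point in a given open ball $W_0$ centered at $x_0$.

For small $\ep>0$, apply Lemma~\ref{L:var} to $\psi=f(x_0)+\ep+\|\cdot-x_0\|^2/(4\ep)$, with $x=x_0$, $\alpha_0=0$, $\alpha_1=2\ep$ and $\gamma=1$. We get a contact pair whose point lies in $W_0$, and hence a frame $(\Omega_0,1,W_0)$. Put $M=\sup\Omega_0+1$.

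We construct successive refinements $(\Omega_n,\theta_n,W_n)$. At step $n$, let $\eta_n=n^{-2}$. First apply Proposition~\ref{P:flat} with $\eta_n$, obtaining $Y_n\in\cof(X)$. Since $X/Y_n$ is finite-dimensional, there is a finite set $E_n\subset B_X\setminus\{0\}$ with
\begin{equation}\label{net}
B_X\subset E_n+Y_n+\eta_nB_X.
\end{equation}
Then apply Proposition~\ref{P:dir} to $e/\|e\|$ and $\eta_n$, for each $e\in E_n$ in turn. Finally, shrink the ball so that $\overline{W_n}\subset W_{n-1}$ and $\operatorname{diam}W_n\le1/n$. By homogeneity, there are $t_n>0$ and numbers $a_n(e)$ such that every member $(\vf,x)$ of the $n$-th frame satisfies
\begin{equation}\label{flat}
\Delta f(x,h)\le M\|h\|^2\quad(h\in X),\qquad\Delta f(x,h)\le\eta_n\|h\|^2\quad(h\in t_nB_{Y_n}),
\end{equation}
and, for $e\in E_n$, $\|z-x\|\le2t_n$ and $|t|\le t_n$,
\[
D^2\vf(z,e)\le a_n(e)+\eta_n,\qquad\Delta f(x,te)\ge(a_n(e)-3\eta_n)t^2.
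\]

We draw two consequences which do not mention $\vf$. By Fact~\ref{F}(a), $f'(x)$ exists. For $t\ne0$, the function
\[
F_t(h)=2t^{-2}\bigl(f(x+th)-f(x)-tf'(x)h\bigr)
\]
is convex, and $0\le F_t(h)\le2M\|h\|^2$. Let $e,e'\in E_n$ and $0<|t|\le t_n$. The function $s\mapsto\vf(x+se)-(a_n(e)+\eta_n)s^2/2$ is concave on $[-t_n,t_n]$. Since $\vf$ touches $f$ from above at $x$, its only supergradient at $0$ is $f'(x)e$. Hence $F_{\pm t}(e)\le a_n(e)+\eta_n$. As $F_t(e)+F_{-t}(e)=2t^{-2}\Delta f(x,te)$, it follows that
\begin{equation}\label{osc}
|F_t(e)-a_n(e)|\le7\eta_n.
\end{equation}
Further,
\begin{equation}\label{par}
\begin{split}
\Delta f(x,t(e+e'))&+\Delta f(x,t(e-e'))\\
&\le\Delta\vf(x+te,te')+\Delta\vf(x-te,te')+2\Delta\vf(x,te)\\
&\le2\bigl(a_n(e)+a_n(e')+2\eta_n\bigr)t^2.
\end{split}
\end{equation}

Choose a member $(\vf_m,x_m)$ of each frame, and from now on let $x=\lim x_m\in W_0$. For $m\ge n$, the point $x_m$ satisfies \eqref{flat}--\eqref{par}. Clearly \eqref{flat} and \eqref{par} pass to $x$. In particular, $f$ is Fr\'echet differentiable at $x$, so $f'(x_m)\to f'(x)$ by convexity. Therefore \eqref{osc} holds at $x$ too.

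We claim that there is a constant $L$, depending only on $M$, such that
\begin{equation}\label{equi}
|F_t(h)-F_t(h')|\le L/n
\end{equation}
whenever $h,h'\in2B_X$, $h-h'\in Y_n+2\eta_nB_X$ and $0<|t|\le t_n/(12n)$. Choose $k\in Y_n$ with $\|h-h'-k\|\le2\eta_n$; then $\|k\|\le6$. By convexity, nonnegativity and \eqref{flat},
\[
F_t(h'+k)-F_t(h')\le\frac{F_t(h'+nk)}n\le\frac{F_t(2h')+F_t(2nk)}{2n}\le\frac{16M+144}n.
\]
On $4B_X$, the functions $F_t$ have a Lipschitz constant depending only on $M$. So $F_t(h)-F_t(h')\le L/n$, and the claim follows by symmetry.

Let $h\in B_X$, and take $e\in E_n$ with $h-e\in Y_n+\eta_nB_X$. By \eqref{osc} and \eqref{equi}, $|F_t(h)-a_n(e)|\le(L+7)/n$ for $0<|t|\le t_n/(12n)$. Thus $F_t$ converges uniformly on $B_X$ as $t\to0$. Since $F_t(\lambda h)=\lambda^2F_{\lambda t}(h)$ for $\lambda\ne0$, it converges uniformly on bounded sets to a continuous function $q\ge0$ with $q(\lambda h)=\lambda^2q(h)$ for all real $\lambda$.

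It remains to show that $q$ is a quadratic form. Letting $t\to0$ in \eqref{par} and \eqref{osc}, we get
\[
q(e+e')+q(e-e')\le2q(e)+2q(e')+32\eta_n\qquad(e,e'\in E_n).
\]
Now use \eqref{net} and \eqref{equi}, and let $n\to\infty$. We obtain
\[
q(u+v)+q(u-v)\le2q(u)+2q(v)
\]
for $u,v\in B_X$, and so for all $u,v\in X$. Replacing $(u,v)$ by $(u+v,u-v)$ gives the opposite inequality. Hence $q$ satisfies the parallelogram law, and it is a quadratic form by the theorem of Jordan and von Neumann.
\end{proof}

\section{Counterexamples and the main theorem}

We turn to the necessity of our two conditions. The next proposition is contained in \cite[Theorem~1.6]{W}. We include a short proof, by a recursion in the spirit of \cite{Pi}.

\begin{proposition}\label{P:type}
If $X$ has no equivalent 2-smooth norm, then some Lipschitz convex function on $X$ is nowhere twice Fr\'echet differentiable.
\end{proposition}

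\begin{proof}
Fix $m\in\N$. Put $g_0=\|\cdot\|$ and
\[
g_{k+1}(x)=\sup_{h\in X}\Bigl(\frac{g_k(x+h)+g_k(x-h)}2-4^m\|h\|^2\Bigr).
\]
This is a nondecreasing sequence of convex 1-Lipschitz functions. If $\{g_k(0)\}$ were bounded, the limit $g$ would satisfy $g\ge\|\cdot\|$ and $\Delta g(x,h)\le2\cdot4^m\|h\|^2$. Composing $g$ with a smooth cut-off function, we would get a bump function with Lipschitz derivative. But a space with such a bump has an equivalent 2-smooth norm (\cite{FWZ}; see \cite[Section~V.3]{DGZ}).

So $g_n(0)>2m+1$ for some $n$. Put $f_m=\max_{0\le k\le n}(g_k-k/n)$. If $\|x\|\le m$, then $g_n(x)-1>g_0(x)$, so the maximum at $x$ is attained for some $k\ge1$. Choose $h$ for which the bracket defining $g_k(x)$ exceeds $g_k(x)-1/n$. Then $\Delta f_m(x,h)>2\cdot4^m\|h\|^2$.

The function $f=\sum_m2^{-m}(f_m-f_m(0))$ is convex and 1-Lipschitz. For each $x$, the quotient $\Delta f(x,h)/\|h\|^2$ is unbounded. As it is at most $2/\|h\|$, it is unbounded near $h=0$.
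\end{proof}

The following lemma extends the fact, proved in \cite{DE}, that $\ell_2$ fails the Alexandrov property.

\begin{lemma}\label{L:form}
Let $q\ge0$ be a continuous quadratic form on $X$ such that $\inf_{Y\in\cof(X)}\sup q(B_Y)>0$. Then some continuous convex function on $X$ is nowhere twice Fr\'echet differentiable.
\end{lemma}

\begin{proof}
Let $b$ be the symmetric bilinear form of $q$. By induction, choose a bounded sequence $\{h_n\}$ which is orthonormal for $b$. By Bessel's inequality,
\[
f(x)=\sum_n\Bigl(b(x,h_n)^2+4^{-n}\cos\bigl(2^nb(x,h_n)\bigr)\Bigr)
\]
is bounded on bounded sets. Each term is convex, so $f$ is convex and continuous. For any $x$, the function $s\mapsto4^nf(x+2^{-n}sh_n)$ is the sum of a quadratic polynomial and a translate of the cosine. Its distance in $C[0,4\pi]$ from the polynomials of degree at most two is at least $1$, because the translate takes the values $\pm1$ alternately at four points. If $f$ were twice Fr\'echet differentiable at $x$, this distance would tend to $0$.
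\end{proof}

Now we build a convex function from a tree. The value of the game from the Introduction need not depend convexly on the starting point. We therefore let the first player prescribe only upper bounds for the steps, which makes the set of strategies directed.

\begin{definition}
A {\em rule} $\sigma$ assigns to each finite (possibly empty) sequence $(d_1,\dots,d_n)$ in $X$ a number $\delta(d_1,\dots,d_n)>0$ and a subspace $Y(d_1,\dots,d_n)\in\cof(X)$, in such a way that
\begin{equation}\label{zeno}
\inf_n\delta(d_1,\dots,d_n)>0\quad\text{for each infinite sequence }\{d_i\}\subset X.
\end{equation}
A finite sequence {\em obeys} $\sigma$ if each of its terms $d_{k+1}$ lies in $Y(d_1,\dots,d_k)$ and has norm at most $\delta(d_1,\dots,d_k)$.
\end{definition}

\begin{proposition}\label{P:rough}
Let $X$ satisfy \eqref{smooth} and contain an $\ell_2^+$-tree. Then there are a convex 1-Lipschitz function $f$ on $X$ and numbers $\mu,\rho\in(0,1)$ with the following property. If $\|x\|\le\rho$, $0<r\le\rho$ and $Y\in\cof(X)$, then
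\[
f(x+h)\ge f(x)+\mu r^2\quad\text{for some }h\in rB_Y.
\]
\end{proposition}

\begin{proof}
Let $T$ be a tree. Take $c\in(0,1)$ such that $\|x\|\ge c$ whenever $(x,1)\in T$, and put $\lambda=c/2$. Define
\[
f_\sigma(x)=\sup\Bigl\{\Bigl\|x+\sum d_i\Bigr\|-\lambda\sum\|d_i\|^2:\ (d_1,\dots,d_n)\text{ obeys }\sigma\Bigr\}
\]
and $f=\inf_\sigma f_\sigma$. Each $f_\sigma$ majorizes the norm, and it is either identically infinite or convex and 1-Lipschitz. By \eqref{orth}, it is finite for the rule $\delta=1$, $Y=\ker N'(d_1+\dots+d_n)$. From two rules we get a third by taking minima and intersections. So the family $\{f_\sigma\}$ is directed downwards, and $f$ is convex and 1-Lipschitz.

Given a rule, move in $T$ from $(0,0)$. At each step use the prescribed subspace and $t=\min\{\delta,\sqrt{1-s}\}$. By \eqref{zeno}, we reach $s=1$ in finitely many steps. Hence $f(0)\ge c-\lambda=c/2$. Put $\rho=c/8$. For $x,r,Y$ as in the statement, we then have $f(x)>\|x\|+r$.

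Let $t=r/\sqrt{2K}$ and $m=\sup f(x+rB_Y)$. For each $h\in X$, choose a rule $\sigma_h$ with $f_{\sigma_h}(x+h)<f(x+h)+\lambda t^2/2$. Define a rule $\sigma$ as follows. As long as $\sum_{i\le n}\|d_i\|^2<t^2$, it prescribes the number $t$ and the subspace $Y\cap\ker N'(d_1+\dots+d_n)$. If $n$ is the first index with $\sum_{i\le n}\|d_i\|^2\ge t^2$, put $h=d_1+\dots+d_n$ and apply $\sigma_h$ to the subsequent terms. Clearly \eqref{zeno} holds.

Consider a sequence which obeys $\sigma$. If it ends before the switch to $\sigma_h$, then $\|\sum d_i\|\le r$ by \eqref{orth}, so it contributes at most $\|x\|+r$ to $f_\sigma(x)$. Otherwise $h\in Y$ and $\|h\|^2\le2Kt^2=r^2$, so it contributes at most $f_{\sigma_h}(x+h)-\lambda t^2$. Thus
\[
f(x)\le f_\sigma(x)\le\max\{\|x\|+r,\ m-\lambda t^2/2\}.
\]
It follows that $m\ge f(x)+\lambda r^2/(4K)$, and we can take $\mu=\lambda/(8K)$.
\end{proof}

\begin{theorem}\label{T:main}
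For a Banach space $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ has the Alexandrov property;
\item[(ii)] every continuous convex function on a nonempty open convex subset of $X$ is twice Fr\'echet differentiable at some point;
\item[(iii)] $X$ has martingale type~2 and contains no $\ell_2^+$-tree.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(iii)\Rightarrow(i)$ is Theorem~\ref{T:pos}, and $(i)\Rightarrow(ii)$ is trivial.

\smallskip\noindent
$(ii)\Rightarrow(iii)$. By Proposition~\ref{P:type}, we may renorm $X$ so that \eqref{smooth} holds. Suppose that $X$ contains a tree, and take $f,\mu,\rho$ from Proposition~\ref{P:rough}. By (ii), $f$ is twice Fr\'echet differentiable at some $x\in B(0,\rho)$. The corresponding form $q$ is nonnegative, since $f$ is convex. By (ii) and Lemma~\ref{L:form}, there is $Y\in\cof(X)$ such that $q\le\mu$ on $B_Y$. We may take $Y\subset\ker f'(x)$. Then $\sup f(x+rB_Y)\le f(x)+\mu r^2/2+o(r^2)$, contrary to the choice of $f$.
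\end{proof}

By Remark~\ref{R:tree}, we obtain the following.

\begin{corollary}\label{C:sub}
If $X$ has the Alexandrov property, then so does every closed subspace of $X$.
\end{corollary}

\section{Spaces with unconditional structure}

Recall that $X$ is a {\em UMD space} if there is $\beta$ such that
\[
\E\Bigl\|\sum\pm d_i\Bigr\|^2\le\beta^2\,\E\Bigl\|\sum d_i\Bigr\|^2
\]
for all finite $X$-valued martingale difference sequences and all choices of signs. Below, $\E_\pm$ denotes the average over all choices of signs.

We need a standard fact.

\begin{fact}\label{F:l2}
Let $X$ satisfy \eqref{smooth}.
\begin{enumerate}
\item[(a)] Each weakly null sequence in $B_X$ has a subsequence $\{x_n\}$ such that $\|\sum a_nx_n\|^2\le L\sum a_n^2$ for some $L$ and all scalars $a_n$.
\item[(b)] If $X$ does not contain $\ell_2$, then each continuous quadratic form $q$ on $X$ is weakly continuous on $B_X$.
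\end{enumerate}
\end{fact}

\begin{proof}
(a) By compactness, we can arrange that $|N'(y)x_{n+1}|\le2^{-n}\|y\|$ for all $y\in\operatorname{span}\{x_1,\dots,x_n\}$. For such $y$ we have $\|y+ax_{n+1}\|^2\le(1+4^{-n})\|y\|^2+(K+1)a^2$, and induction applies.

(b) Let $b$ be the symmetric bilinear form of $q$. By reflexivity, the Eberlein--\v Smulyan theorem and the identity $q(x+y)=q(x)+2b(x,y)+q(y)$, it suffices to show that $q(x_n)\to0$ for weakly null $\{x_n\}\subset B_X$. Suppose not. Passing to a subsequence, and possibly to $-q$, we get $c>0$ with $q(x_n)\ge c$ and $|b(x_m,x_n)|\le c\,2^{-m-n}$ for $m\ne n$. Then $q(\sum a_nx_n)\ge\frac c2\sum a_n^2$. Together with (a), this gives a copy of $\ell_2$.
\end{proof}

\begin{lemma}\label{L:signs}
Let $X$ satisfy \eqref{smooth} and not contain $\ell_2$. For each $\ep>0$ there is a rule such that $\E_\pm\|\sum\pm d_i\|^2\le2K\sqrt\ep$ whenever $(d_1,\dots,d_n)$ obeys it and $\sum\|d_i\|^2\le1$.
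\end{lemma}

\begin{proof}
Let $Z$ be the completion of $\operatorname{span}\{x\otimes x:x\in X\}$ in the norm
\[
\|\xi\|=\inf\Bigl\{\sum\|x_j\|^2:\ \xi=\sum\pm\,x_j\otimes x_j\Bigr\},
\]
where the sums are finite. For $z^*\in Z^*$, the function $x\mapsto z^*(x\otimes x)$ is a continuous quadratic form. So $\{\pm x\otimes x:x\in B_X\}$ is weakly compact, by Fact~\ref{F:l2}(b). Its closed convex hull is $B_Z$, and hence $Z$ is reflexive (a well-known argument, cf.\ \cite{AAD}). Therefore $Z$ has an equivalent Fr\'echet differentiable norm $\nu\ge\|\cdot\|$ (see \cite[Chapter~VII]{DGZ}), and $\Phi=\nu^2$ is of class $C^1$.

For $\xi\in Z$, Fact~\ref{F:l2}(b) gives $Y_\xi\in\cof(X)$ such that $\Phi'(\xi)(d\otimes d)\le\ep\|d\|^2$ for $d\in Y_\xi$. Let $\delta_\xi$ be the largest of the numbers $1,\frac12,\frac14,\dots$ such that $\|\Phi'(\zeta)-\Phi'(\xi)\|\le\ep$ whenever $\|\zeta-\xi\|\le\delta_\xi^2$. By continuity of $\Phi'$, the function $\xi\mapsto\delta_\xi$ is locally bounded away from zero.

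If $\sum_{i\le n}\|d_i\|^2\le1$, our rule prescribes $\delta_{\xi_n}$ and $Y_{\xi_n}$, where $\xi_n=\sum_{i\le n}d_i\otimes d_i$. Otherwise it prescribes $1$ and $X$. The condition \eqref{zeno} holds, because $\{\xi_n\}$ converges if $\sum_{i=1}^\infty\|d_i\|^2\le1$.

Let $(d_1,\dots,d_n)$ be as in the statement. By the mean value theorem, $\Phi(\xi_k)\le\Phi(\xi_{k-1})+2\ep\|d_k\|^2$, so $\|\xi_n\|\le\sqrt{2\ep}$. Write $\xi_n=\sum\pm x_j\otimes x_j$ with $\sum\|x_j\|^2\le2\sqrt\ep$. Then $\sum x^*(d_i)^2\le\sum x^*(x_j)^2$ for all $x^*\in X^*$. Consequently, if $g_i$ are independent standard Gaussian variables, then $\sum g_jx_j$ is distributed as the sum of $\sum g_id_i$ and an independent centered Gaussian vector. Jensen's inequality and \eqref{smooth} now give
\[
\frac2\pi\,\E_\pm\Bigl\|\sum\pm d_i\Bigr\|^2\le\E\Bigl\|\sum g_id_i\Bigr\|^2\le\E\Bigl\|\sum g_jx_j\Bigr\|^2\le\frac K2\sum\|x_j\|^2\le K\sqrt\ep.\qedhere
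\]
\end{proof}

\begin{theorem}\label{T:linear}
Let $X$ be a Banach space of one of the following kinds:
\begin{enumerate}
\item[(a)] a UMD space;
\item[(b)] a closed subspace of a Banach space with an unconditional (possibly uncountable) basis;
\item[(c)] a Banach lattice.
\end{enumerate}
Then $X$ has the Alexandrov property if and only if it has martingale type~2 and does not contain $\ell_2$. In the cases (a) and (c), martingale type~2 can be replaced by type~2.
\end{theorem}

\begin{proof}
Martingale type~2 implies type~2. The converse follows in UMD spaces by inserting random signs, and for lattices it is in \cite[Section~1.f]{LT}. The necessity of the conditions follows from Theorem~\ref{T:main} and Remark~\ref{R:tree}.

For sufficiency, assume that $X$ satisfies \eqref{smooth}, does not contain $\ell_2$, and contains an $\ell_2^+$-tree. We shall reach a contradiction. Take $f,\mu,\rho$ from Proposition~\ref{P:rough}, and put $v=\rho^2/K$.

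Given any rule, we construct a martingale. Suppose that $d_1,\dots,d_n$ and $r_1,\dots,r_n$ have been chosen, that $\sum r_i^2<v$, and that $x=\sum d_i$ satisfies $\|x\|^2\le K\sum r_i^2$. Let $\delta$ and $Y$ be prescribed by the rule. Put $r_{n+1}=\min\{\delta,(v-\sum r_i^2)^{1/2}\}$, and choose a subgradient $x^*$ of $f$ at $x$. There is
\[
h\in r_{n+1}B_Y\cap\ker N'(x)\cap\ker x^*\quad\text{with}\quad f(x+h)\ge f(x)+\mu r_{n+1}^2.
\]
Note that $f(x-h)\ge f(x)$. Let $d_{n+1}=\pm h$, each with probability $1/2$. By \eqref{orth}, we can continue until $\sum r_i^2=v$. This happens on every path by \eqref{zeno}, and after a bounded number of steps by K\"onig's lemma. Extend the shorter paths by zeros. We get a finite martingale difference sequence. Up to its stopping time, each path obeys the rule. Moreover, $\sum\|d_i\|^2\le1$ and
\begin{equation}\label{big}
\E\Bigl\|\sum d_i\Bigr\|\ge\E f\Bigl(\sum d_i\Bigr)-f(0)\ge\frac{\mu v}2.
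\end{equation}

Let (a) hold. Use the rule from Lemma~\ref{L:signs}. Applying the UMD inequality to the differences $\pm d_i$ and averaging over the signs, we get $\E\|\sum d_i\|^2\le2\beta^2K\sqrt\ep$. For small $\ep$, this contradicts \eqref{big}.

Let (b) hold. Let $\beta$ be the unconditional constant, and let $P_\Gamma$ denote the projection onto a finite set $\Gamma$ of coordinates. Choose finite sets $\Gamma_1\subset\Gamma_2\subset\cdots$, with $\Gamma_n$ depending on $d_1,\dots,d_n$, such that $\|d_n-P_{\Gamma_n}d_n\|\le2^{-n}\ep$. Strengthen the rule from Lemma~\ref{L:signs} by requiring $P_{\Gamma_n}d_{n+1}=0$. Then the vectors $P_{\Gamma_n}d_n$ have disjoint supports. Hence, on each path,
\[
\Bigl\|\sum d_i\Bigr\|\le\beta\,\E_\pm\Bigl\|\sum\pm d_i\Bigr\|+(1+\beta)\ep\le\beta(2K\sqrt\ep)^{1/2}+(1+\beta)\ep.
\]
For small $\ep$, this again contradicts \eqref{big}.

Let (c) hold. Being reflexive, $X$ is order continuous. If $X$ is atomic, its atoms form an unconditional basis, and (b) applies. Otherwise $X$ has a nonzero atomless band $X_0$ with a weak unit. By \cite[Theorem~1.b.14]{LT}, we can represent it so that $L_\infty\subset X_0\subset L_1$, with continuous inclusions, over an atomless probability space. A Rademacher sequence is bounded in $X_0$ and weakly null in $L_1$, and so it is weakly null in the reflexive space $X_0$. By Khintchine's inequality and Fact~\ref{F:l2}(a), a subsequence of it spans $\ell_2$, which was excluded.
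\end{proof}

\begin{example}\label{E:ex}
Let $2<p,q<\infty$.
\begin{enumerate}
\item[(a)] The spaces $\ell_p(\ell_q)$ and $\ell_p(\Gamma)$, for any set $\Gamma$, have the Alexandrov property. By Corollary~\ref{C:sub}, so do all their closed subspaces. For uncountable $\Gamma$, even second order G\^ateaux differentiability is not covered by (I).
\item[(b)] A closed subspace of $L_p$ has the Alexandrov property if and only if it does not contain $\ell_2$.
\item[(c)] The 2-convexified Tsirelson space (see \cite{CS}) is a lattice of type~2 which does not contain $\ell_2$. Hence it has the Alexandrov property. Yet any $n$ normalized successive blocks supported beyond the $n$-th coordinate are uniformly equivalent to the basis of $\ell_2^n$. So it matters in Definition~\ref{D:tree} that the length of a step may depend on the vectors already played.
\end{enumerate}
\end{example}

\begin{thebibliography}{99}

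\bibitem{AAD} R.~Alencar, R.~M.~Aron and S.~Dineen, {\em A reflexive space of holomorphic functions in infinitely many variables}, Proc. Amer. Math. Soc. {\bf 90} (1984), 407--411.

\bibitem{A} A.~D.~Alexandrov, {\em Almost everywhere existence of the second differential of a convex function and some properties of convex surfaces connected with it} (Russian), Leningrad State Univ. Annals, Math. Ser. {\bf 6} (1939), 3--35.

\bibitem{AJO} D.~Alspach, R.~Judd and E.~Odell, {\em The Szlenk index and local $\ell_1$-indices}, Positivity {\bf 9} (2005), 1--44.

\bibitem{BN} J.~M.~Borwein and D.~Noll, {\em Second order differentiability of convex functions in Banach spaces}, Trans. Amer. Math. Soc. {\bf 342} (1994), 43--81.

\bibitem{BP} J.~M.~Borwein and D.~Preiss, {\em A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions}, Trans. Amer. Math. Soc. {\bf 303} (1987), 517--527.

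\bibitem{CS} P.~G.~Casazza and T.~J.~Shura, {\em Tsirelson's Space}, Lecture Notes in Math. 1363, Springer, 1989.

\bibitem{DE} R.~Deville and E.~M.~El Haddad, {\em The subdifferential of the sum of two functions in Banach spaces II. Second order case}, Bull. Austral. Math. Soc. {\bf 51} (1995), 235--248.

\bibitem{DGZ} R.~Deville, G.~Godefroy and V.~Zizler, {\em Smoothness and Renormings in Banach Spaces}, Longman, 1993.

\bibitem{FWZ} M.~Fabian, J.~H.~M.~Whitfield and V.~Zizler, {\em Norms with locally Lipschitzian derivatives}, Israel J. Math. {\bf 44} (1983), 262--276.

\bibitem{H} P.~Hartman, {\em On functions representable as a difference of convex functions}, Pacific J. Math. {\bf 9} (1959), 707--713.

\bibitem{JLPS} W.~B.~Johnson, J.~Lindenstrauss, D.~Preiss and G.~Schechtman, {\em Almost Fr\'echet differentiability of Lipschitz mappings between infinite-dimensional Banach spaces}, Proc. London Math. Soc. {\bf 84} (2002), 711--746.

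\bibitem{KM} E.~Kopeck\'a and J.~Mal\'y, {\em Remarks on delta-convex functions}, Comment. Math. Univ. Carolin. {\bf 31} (1990), 501--510.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, {\em Classical Banach Spaces II}, Springer, 1979.

\bibitem{MM} J.~Matou\v sek and E.~Matou\v skov\'a, {\em A highly non-smooth norm on Hilbert space}, Israel J. Math. {\bf 112} (1999), 1--27.

\bibitem{MZ} E.~Matou\v skov\'a and L.~Zaj\'\i\v cek, {\em Second order differentiability and Lipschitz smooth points of convex functionals}, Czechoslovak Math. J. {\bf 48} (1998), 617--640.

\bibitem{MMT} B.~Maurey, V.~D.~Milman and N.~Tomczak-Jaegermann, {\em Asymptotic infinite-dimensional theory of Banach spaces}, Oper. Theory Adv. Appl. {\bf 77} (1995), 149--175.

\bibitem{Pi} G.~Pisier, {\em Martingales with values in uniformly convex spaces}, Israel J. Math. {\bf 20} (1975), 326--350.

\bibitem{Pr} D.~Preiss, {\em Differentiability of Lipschitz functions on Banach spaces}, J. Funct. Anal. {\bf 91} (1990), 312--345.

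\bibitem{VZ} L.~Vesel\'y and L.~Zaj\'\i\v cek, {\em On compositions of d.c.\ functions and mappings}, J. Convex Anal. {\bf 16} (2009), 423--439. Statement numbers refer to the arXiv version of June 2007.

\bibitem{W} Z.~Wang, {\em Second-order differentiability of convex functions in infinite dimensions}, arXiv:2612.00623 (2026).

\end{thebibliography}

\end{document}
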